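\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title[Traveling waves in a local shallow water model]{A short proof of existence and linear stability of traveling waves in a local model for shallow water waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two theorems of Locke and Pelinovsky on periodic traveling waves in a local model for shallow water waves. The smooth, peaked, and cusped profiles are obtained at once from a harmonic oscillator. Linear stability of the smooth waves is obtained by completing squares: on even perturbations, the energy is a sum of two quadratic forms, and each constraint makes one of them positive. No eigenvalues are counted, and nothing is differentiated along the family of waves.
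\end{abstract}

\maketitle

\section{Introduction}

Periodic waves in several models of fluid motion steepen along a family of smooth profiles, reach a profile with a corner, and continue as profiles with cusps. Locke and Pelinovsky \cite{LP} established this picture for the equation
\begin{equation}
\label{model}
2c\,\partial_u\partial_t\eta=(c^2-2\eta)\partial_u^2\eta-(\partial_u\eta)^2+\eta,
\qquad u\in\T:=\R/2\pi\mathbb{Z},
\end{equation}
which they proposed as a local analogue of the water wave problem in conformal variables. Here $\eta$ is the surface elevation in a frame moving with speed $c>0$. Equation (\ref{model}) is a dispersive version of the Hunter--Saxton equation \cite{HS}.

Linear stability of the smooth waves under co-periodic perturbations was also proven in \cite{LP}. Later works address instability of the peaked wave \cite{NPW} and modulational stability of small waves \cite{FZG}. Both quote \cite{LP} for the co-periodic stability of the smooth waves, and we know of no other proof of that result. Our purpose is to prove both theorems of \cite{LP} by a more direct argument.

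\subsection{The local model and main results}

All functions are real, $\langle\cdot,\cdot\rangle$ is the inner product in $L^2(\T)$, and primes denote derivatives in $u$. With
$$
p:=c^2-2\eta,
$$
the equation for traveling waves is
\begin{equation}
\label{ode}
p\eta''-(\eta')^2+\eta=0,
\qquad\text{or}\qquad
(p\eta')'+(\eta')^2+\eta=0.
\end{equation}
A \emph{single-lobe solution} is an even function $\eta\in H^1_{\rm per}(\T)$ that decreases strictly on $[0,\pi]$ and satisfies the second form of (\ref{ode}) in distributions on $\T$. For a profile that is smooth away from its crest, the last condition amounts to (\ref{ode}) for $u\neq0$ together with the constraint $\oint[\eta+(\eta')^2]\,du=0$ imposed in \cite{LP}.

The linearization of (\ref{model}) at a smooth wave is
\begin{equation}
\label{lin}
2c\,\partial_t v=-J\mathcal{L}v,\qquad
\mathcal{L}:=-\partial_u\,p\,\partial_u-1+2\eta'',\qquad
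J:=\Pi_0\partial_u^{-1}\Pi_0,
\end{equation}
where $\Pi_0$ subtracts the mean value. The following are Theorems 1 and 2 of \cite{LP}.

\begin{theorem}
\label{thm-1}
Let $c_*:=\frac{\pi}{2\sqrt2}$. There is $c_\infty\in(c_*,\infty)$ for which the following holds.
\begin{itemize}
\item[(i)] If $c\in(1,c_*)$, then (\ref{ode}) has exactly one single-lobe solution in $C^\infty_{\rm per}(\T)$, and $\|\eta\|_{L^\infty}\to0$ as $c\to1$.
\item[(ii)] If $c=c_*$, then (\ref{ode}) has exactly one single-lobe solution in $C^0_{\rm per}(\T)\cap W^{1,\infty}(\T)$, namely
\begin{equation}
\label{peak}
\eta(u)=\tfrac1{16}\left(\pi^2-4\pi|u|+2u^2\right),\qquad |u|\le\pi.
\end{equation}
\item[(iii)] If $c\in(c_*,c_\infty)$, then (\ref{ode}) has a single-lobe solution in $C^0_{\rm per}(\T)$ such that, for some $A(c)>0$,
\begin{equation}
\label{cusp}
\eta(u)=\tfrac12c^2-A(c)|u|^{2/3}+\mathcal{O}(|u|^{4/3})\qquad\text{as } u\to0.
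\end{equation}
\end{itemize}
\end{theorem}

\begin{theorem}
\label{thm-2}
Let $c\in(1,c_*)$ and let $\eta$ be the smooth wave of Theorem \ref{thm-1}. There is $C>0$ with the following property. If $v_0\in H^1_{\rm per}(\T)$ and
\begin{equation}
\label{constraints}
\langle1,v_0\rangle=\langle\eta'',v_0\rangle=0,
\end{equation}
then (\ref{lin}) has a unique solution $v\in C^0(\R,H^1_{\rm per}(\T))$ with $v(0)=v_0$. The unique function $a$ such that $v(t)-a(t)\eta'\perp\eta'$ belongs to $C^1(\R,\R)$, and
\begin{equation}
\label{bounds}
\|v(t)-a(t)\eta'\|_{H^1}\le C\|v_0\|_{H^1},\qquad
|a'(t)|\le C\|v_0\|_{H^1},\qquad t\in\R.
\end{equation}
\end{theorem}

\begin{remark}
The bounds (\ref{bounds}) do not determine $a$ by themselves. The orthogonality condition that makes it unique is the one used in the proof in \cite{LP}.
\end{remark}

\subsection{Discussion}

As in \cite{LP}, we deduce Theorem \ref{thm-2} from conservation of the form $\langle\mathcal{L}v,v\rangle$ and its coercivity under constraints. Coercivity is the main difficulty. In \cite{LP} it is obtained in four steps:
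\begin{enumerate}
\item the derivative of the period function is shown to be negative;
\item a Floquet-theoretic criterion from \cite{GMNP} then gives two negative eigenvalues of $\mathcal{L}$;
\item an index theorem from \cite{GMNP}, applied to a $2\times2$ matrix built from $\mathcal{L}^{-1}$, reduces the problem to the sign of $\frac{d}{dc}\oint\eta\,du$;
\item this sign is found by estimating products of elliptic integrals.
\end{enumerate}

None of these steps is needed here. After a change of variables, the profile solves $\ddot\phi+\sinh\phi=0$, the form becomes a multiple of $\int(\dot v^2-v^2\cosh\phi)$, and the constraints become $\int e^{\pm\phi}v=0$. Odd perturbations are handled by the translation mode $\dot\phi$. For even perturbations we write
$$
2(\dot v^2-v^2\cosh\phi)=(\dot v^2-e^{\phi}v^2)+(\dot v^2-e^{-\phi}v^2).
$$
The first term has a positive integral under the first constraint alone, as is seen from the test function $e^{2\phi/3}\dot\phi$. The second term follows by the symmetry $\phi\mapsto-\phi$.

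This splitting and this test function appear to be new. The other ingredients are known. The change of variables is the stationary case of the reciprocal transformation to the sinh-Gordon equation found by Dai and Pavlov \cite{DP}; see also \cite[Section 2.5]{HNW}. Completing the square with a nonvanishing solution goes back to Jacobi. Proving a Poincar\'e inequality by means of a test function for the dual Dirichlet problem is the idea behind the Chen--Wang formula \cite{CW,BJ}. Finally, the function $\tau$ in Section \ref{sec-2} is a rescaling of the period function of \cite{LP}, which we study by concavity and the Cauchy--Schwarz inequality instead of differentiating it.

Theorem \ref{thm-1} is proven in Section \ref{sec-2} and Theorem \ref{thm-2} in Section \ref{sec-3}. No result of \cite{LP} or \cite{GMNP} is used.

\section{Existence of smooth, peaked, and cusped waves}
\label{sec-2}

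For $\eps\ge0$, put $\theta_0:=0$ if $\eps\le1$ and $\theta_0:=\arccos(1/\eps)$ if $\eps>1$. Define the continuous function
$$
\tau(\eps):=\int_{\theta_0}^{\pi}\sqrt{1-\eps\cos\theta}\,d\theta.
$$
One formula describes all three types of waves.

\begin{lemma}
\label{lem-param}
The single-lobe solutions with speed $c>0$ correspond bijectively to the roots $\eps>0$ of $c\,\tau(\eps)=\pi$. On $[0,2\pi]$ they are given by
\begin{equation}
\label{param}
\eta=\tfrac12c^2\eps\cos\theta,\qquad
u=c\int_{\theta_0}^{\theta}\sqrt{1-\eps\cos s}\,ds,\qquad
\theta_0\le\theta\le2\pi-\theta_0.
\end{equation}
If $\eps<1$, then $\eta\in C^\infty_{\rm per}(\T)$, $p>0$ on $\T$, and $\eta'<0$ on $(0,\pi)$.
\end{lemma}

\begin{proof}
Let $\eta$ be a single-lobe solution. By (\ref{ode}), the odd function $p\eta'$ has an integrable derivative, so it is continuous and vanishes at $u=0$. Bootstrapping shows that $\eta$ is smooth wherever $p\ne0$. If $p(0)<0$, then $\eta(0)>0$ and $\eta''(0)=-\eta(0)/p(0)>0$, which is impossible at a maximum. Hence $p(0)\ge0$, and $p>0$ on $(0,2\pi)$.

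In the variable $\theta:=\pi+\int_\pi^up^{-1/2}\,du$, equation (\ref{ode}) is the harmonic oscillator:
$$
\eta_{\theta\theta}=\sqrt p\,(\sqrt p\,\eta')'=p\eta''-(\eta')^2=-\eta.
$$
Since $\eta$ has a strict minimum at $\theta=\pi$, we have $\eta=\frac12c^2\eps\cos\theta$ for some $\eps>0$. Consequently,
\begin{equation}
\label{flux}
p=c^2(1-\eps\cos\theta),\qquad
p\eta'=-\tfrac12c^3\eps\sin\theta\,\sqrt{1-\eps\cos\theta}.
\end{equation}
As $u$ decreases from $\pi$ to $0$, the angle $\theta$ decreases. It stays above $\theta_0$ because $\eta$ is monotone and $p>0$. Its limit equals $\theta_0$ because $p\eta'\to0$. This gives (\ref{param}), and setting $\theta=\pi$ gives $c\,\tau(\eps)=\pi$.

Conversely, if $c\,\tau(\eps)=\pi$, then (\ref{param}) defines a solution of (\ref{ode}) on $(0,2\pi)$ that is symmetric about $\pi$ and strictly decreasing on $[0,\pi]$. The integral $\int(\eta')^2du=\int\eta_\theta^2\,p^{-1/2}d\theta$ is finite, and $p\eta'$ vanishes at both endpoints by (\ref{flux}). The periodic extension is therefore a single-lobe solution. The value $\eta(\pi)$ determines $\eps$, and the last assertion of the lemma follows from (\ref{flux}).
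\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1}]
We first identify the profiles with $\eps\geq1$. For $\eps=1$, we have $\tau(1)=2\sqrt2$, so $c=c_*$. Then (\ref{param}) reads
$$
u=\pi\left(1-\cos\tfrac\theta2\right),\qquad
\eta=\tfrac{\pi^2}{16}\left(2\cos^2\tfrac\theta2-1\right),
$$
which is (\ref{peak}). For $\eps>1$, put $r:=\theta-\theta_0$ and $\beta:=c^2\sqrt{\eps^2-1}$. As $r\downarrow0$,
$$
p=\beta r\,(1+\mathcal{O}(r)),\qquad
u=\tfrac23\beta^{1/2}r^{3/2}(1+\mathcal{O}(r)).
$$
Hence $p=(\frac32\beta u)^{2/3}+\mathcal{O}(u^{4/3})$, which is (\ref{cusp}) with $A=\frac12(\frac32\beta)^{2/3}$. Thus the profile is smooth exactly when $\eps<1$, and Lipschitz exactly when $\eps\le1$.

The integral $\int_0^\pi\sqrt{1-\eps\cos\theta}\,d\theta$ is an even, strictly concave function of $\eps\in[-1,1]$. Therefore $\tau$ decreases strictly on $[0,1]$, from $\pi$ to $2\sqrt2$. So $\eps\mapsto c=\pi/\tau(\eps)$ is an increasing homeomorphism of $[0,1]$ onto $[1,c_*]$. Since $\|\eta\|_{L^\infty}=\frac12c^2\eps$, Lemma \ref{lem-param} gives (i) and (ii).

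For (iii), set $c_\infty:=\pi/\inf_{\eps\ge1}\tau(\eps)$. This number is finite, since integration over $[\frac\pi2,\pi]$ alone gives $\tau\ge\frac\pi2$. By the Cauchy--Schwarz inequality,
$$
\tau(\sqrt2)^2\le\frac{3\pi}4\int_{\pi/4}^\pi(1-\sqrt2\cos\theta)\,d\theta
=\frac{3\pi}4\left(\frac{3\pi}4+1\right)<2.36\cdot3.36<8=\tau(1)^2.
$$
Hence $c_\infty>c_*$. For every $c\in(c_*,c_\infty)$, the intermediate value theorem provides a root $\eps>1$ of $c\,\tau(\eps)=\pi$.
\end{proof}

\section{Linear stability of smooth waves}
\label{sec-3}

Fix a smooth wave $\eta$ with $c\in(1,c_*)$ and put $m:=1-4\eta''$. The quadratic form of $\mathcal{L}$ on $H^1_{\rm per}(\T)$ is
$$
B(v):=\oint\left[p\,(v')^2-\tfrac12(1+m)v^2\right]du.
$$
Differentiating (\ref{ode}) gives $p\eta'''=-m\eta'$, which is the relation $\mathcal{L}\eta'=0$. It also gives
$$
(p^2m)'=-4p\,(m\eta'+p\eta''')=0.
$$
Since $m\geq1$ at the crest, $p^2m=b^2$ for a constant $b>0$. Define
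$$
\phi:=\log\frac pb,\qquad y:=\sqrt b\int_0^u\frac{du}{p},\qquad\ell:=y(\pi),
$$
and let dots denote derivatives in $y$. The map $u\mapsto y$ is an odd diffeomorphism of $\T$ onto $\R/2\ell\mathbb{Z}$, and we use the same letter for a function in either variable.

\begin{lemma}
\label{lem-pendulum}
We have $\dot\phi=-2b^{-1/2}\eta'$ and $\ddot\phi+\sinh\phi=0$. Moreover,
\begin{equation}
\label{weights}
du=\sqrt b\,e^{\phi}dy,\qquad m\,du=\sqrt b\,e^{-\phi}dy,\qquad
B(v)=\sqrt b\int_{-\ell}^{\ell}(\dot v^2-v^2\cosh\phi)\,dy.
\end{equation}
\end{lemma}

\begin{proof}
By definition, $p=be^\phi$, $pm=be^{-\phi}$, and $\partial_y=b^{-1/2}p\,\partial_u$. These relations give (\ref{weights}) and $\dot\phi=b^{-1/2}p'$. Finally, $\ddot\phi=-2p\eta''/b=(pm-p)/(2b)=-\sinh\phi$.
\end{proof}

The next lemma is the core of the proof.

\begin{lemma}
\label{lem-key}
Let $\phi$ be any solution of $\ddot\phi+\sinh\phi=0$ on $[0,\ell]$ such that $\dot\phi$ vanishes at $0$ and $\ell$ and nowhere else. Let $v\in H^1(0,\ell)$.
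\begin{itemize}
\item[(a)] If $v(0)=v(\ell)=0$, then $\int_0^\ell(\dot v^2-v^2\cosh\phi)\,dy\ge0$, with equality only if $v$ is a multiple of $\dot\phi$.
\item[(b)] If $\int_0^\ell e^\phi v\,dy=0$ and $v\not\equiv0$, then $\int_0^\ell(\dot v^2-e^\phi v^2)\,dy>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $k>0$, $q$, and $z$ be smooth on $[0,\ell]$ with $-\frac{d}{dy}(k\dot z)=qz$. Suppose that $z$ has simple zeros at the endpoints and no other zeros. Then Jacobi's identity
\begin{equation}
\label{jacobi}
\int_0^\ell(k\dot f^2-qf^2)\,dy=\int_0^\ell k\left(\dot f-\frac{\dot z}{z}f\right)^2dy
\end{equation}
holds for all $f\in H^1_0(0,\ell)$. Indeed, the integrands differ by the derivative of $k\dot zf^2/z$. This function tends to zero at $y=0$ because $f(y)^2\le y\int_0^y\dot f^2=o(y)$, and likewise at $y=\ell$.

The zeros of $\dot\phi$ are simple, since $\dot\phi=\ddot\phi=0$ at a point would force $\phi\equiv0$. Also $\dddot\phi=-\dot\phi\cosh\phi$. Hence (a) is (\ref{jacobi}) with $k=1$, $z=\dot\phi$, and $q=\cosh\phi$.

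For (b), take $k=e^{-\phi}$ and $z=e^{2\phi/3}\dot\phi$. Then $k\dot z=e^{-\phi/3}(\ddot\phi+\frac23\dot\phi^2)$, and
$$
-\frac{d}{dy}(k\dot z)
=-e^{-\phi/3}\left(\dddot\phi+\dot\phi\ddot\phi-\tfrac29\dot\phi^3\right)
=e^{-\phi/3}\dot\phi\left(\cosh\phi+\sinh\phi+\tfrac29\dot\phi^2\right).
$$
Thus $q=1+\frac29e^{-\phi}\dot\phi^2$, which exceeds $1$ on $(0,\ell)$. By assumption, $f(y):=\int_0^ye^\phi v$ is a nonzero element of $H^1_0(0,\ell)$. So (\ref{jacobi}) yields
$$
\int_0^\ell f^2\,dy<\int_0^\ell e^{-\phi}\dot f^2\,dy=\int_0^\ell e^\phi v^2\,dy=:N.
$$
Integrating by parts, we obtain
$$
2N=2\int_0^\ell\dot fv\,dy=-2\int_0^\ell f\dot v\,dy
\le\int_0^\ell(f^2+\dot v^2)\,dy<N+\int_0^\ell\dot v^2\,dy,
$$
which is (b).
\end{proof}

Coercivity now follows by separating the even and odd parts.

\begin{lemma}
\label{lem-coercive}
There is $\alpha>0$ such that $B(v)\ge\alpha\|v\|_{H^1}^2$ on
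$$
Y:=\{v\in H^1_{\rm per}(\T):\ \langle1,v\rangle=\langle\eta',v\rangle=\langle\eta'',v\rangle=0\}.
$$
\end{lemma}

\begin{proof}
By Lemmas \ref{lem-param} and \ref{lem-pendulum}, both $\phi$ and $-\phi$ satisfy the hypothesis of Lemma \ref{lem-key}. Let $v_e$ and $v_o$ be the even and odd parts of $v\in Y$. Since $\eta$ is even, both lie in $Y$, and $B(v)=B(v_e)+B(v_o)$.

The odd part vanishes at $y=0$ and $y=\ell$ and is orthogonal to $\eta'$. By Lemma \ref{lem-key}(a), $B(v_o)>0$ unless $v_o=0$. The even part is orthogonal to $1$ and $m$, so $\int_0^\ell e^{\pm\phi}v_e\,dy=0$ by (\ref{weights}). Lemma \ref{lem-key}(b), applied to $\phi$ and to $-\phi$, gives
$$
B(v_e)=\sqrt b\int_0^\ell(\dot v_e^2-e^{\phi}v_e^2)\,dy
+\sqrt b\int_0^\ell(\dot v_e^2-e^{-\phi}v_e^2)\,dy>0
$$
unless $v_e=0$. Thus $B>0$ on $Y\setminus\{0\}$.

Write $B=P-R$, where $P(v):=\oint p\,(v')^2du$ is equivalent to $\|v\|^2_{H^1}$ on $Y$, and $R$ is continuous on $L^2(\T)$. The set $\{v\in Y:P(v)\le1\}$ is compact in $L^2(\T)$, so $R$ attains a maximum $\rho$ on it. Since $R<P$ on $Y\setminus\{0\}$, we have $\rho<1$. By homogeneity, $B\ge(1-\rho)P$ on $Y$.
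\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-2}]
Equation (\ref{lin}) reads $\partial_tv=Gv$, where
$$
2c\,Gv=pv'+Kv,\qquad Kv:=\tfrac1{2\pi}\langle p',v\rangle+\tfrac12J[(1+m)v],
$$
and $K:L^2(\T)\to H^1_{\rm per}(\T)$ is bounded. The operator $p\,\partial_u=\sqrt b\,\partial_y$ generates a group of translations on $L^2(\T)$, with domain $H^1_{\rm per}(\T)$. The sum of a generator of a strongly continuous group and a bounded operator is again such a generator, with the same domain \cite[Section 3.1]{Pazy}. Hence $G$ generates a group, with $D(G)=H^1_{\rm per}(\T)$ and $D(G^2)=H^2_{\rm per}(\T)$. So every $v_0\in H^1_{\rm per}(\T)$ gives a unique solution $v\in C^0(\R,H^1_{\rm per})\cap C^1(\R,L^2)$, and $v(t)$ depends continuously on $v_0$ in $H^1$. Any solution in $C^0(\R,H^1_{\rm per})$ belongs to this class by the equation.

The operator $J$ is skew-adjoint, with $J1=0$ and $J\eta''=\eta'$. If $v_0\in H^2_{\rm per}(\T)$, then $v\in C^0(\R,H^2_{\rm per})\cap C^1(\R,H^1_{\rm per})$, and
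$$
\frac{d}{dt}\langle1,v\rangle=0,\qquad
2c\frac{d}{dt}\langle\eta'',v\rangle=\langle\eta',\mathcal{L}v\rangle=0,\qquad
c\frac{d}{dt}B(v)=-\langle\mathcal{L}v,J\mathcal{L}v\rangle=0.
$$
By density, these three quantities are conserved for all $v_0\in H^1_{\rm per}(\T)$.

Now assume (\ref{constraints}). The function $a(t)=\langle\eta',v(t)\rangle/\|\eta'\|_{L^2}^2$ is of class $C^1$. Since $\eta'$ is orthogonal to $1$ and $\eta''$, the remainder $w(t):=v(t)-a(t)\eta'$ lies in $Y$ for all $t$. Lemma \ref{lem-coercive} and $\mathcal{L}\eta'=0$ give
$$
\alpha\|w(t)\|_{H^1}^2\le B(w(t))=B(v(t))=B(v_0)\le\|p\|_{L^\infty}\|v_0\|^2_{H^1},
$$
which is the first bound in (\ref{bounds}). The second bound follows from the first, because $G\eta'=0$ implies
$$
a'(t)\,\|\eta'\|_{L^2}^2=\langle\eta',Gw(t)\rangle,
$$
and $G:H^1_{\rm per}(\T)\to L^2(\T)$ is bounded.
\end{proof}

\end{document}
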